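\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
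\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Sharp lower tails for GMC on fractal sets]{Sharp lower tails for Gaussian multiplicative chaos on fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a Gaussian multiplicative chaos (GMC) of the planar free field, with base measure $\sigma$, has total mass below $\eps$. Garban, Holden, Sep\'ulveda and Sun showed that it decays faster than any power of $\eps$ under an energy condition on $\sigma$. We prove that for every non-degenerate chaos its logarithm, divided by $(\log\eps)^2$, tends to $-\Capa(\sigma)/(2\gamma^2)$, where $\Capa(\sigma)$ is a Green capacity. For doubling measures we also find the next term, which is governed by harmonic measure. For the field with its $\sigma$-average removed, we obtain a stretched exponential bound with the optimal exponent. No scale invariance is assumed.
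\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
A Gaussian multiplicative chaos (GMC) is a random measure of the form ``$e^{\gamma h(x)}\sigma(dx)$'', where $h$ is a log-correlated field. By \cite{Kah,Ber}, it is non-degenerate as soon as $\gamma^2<2d$ and the $d$-energy
\[
\cE_d(\sigma):=\iint|x-y|^{-d}\sigma(dx)\sigma(dy)
\]
is finite. Here are the results on the lower tail of its total mass that are closest to ours.

\begin{itemize}
\item For Lebesgue measure, lognormal bounds go back to \cite{DS}; see also \cite{Nik}. For an exactly logarithmic kernel on a ball, \cite{TW} gives upper and lower estimates on the constant in the exponent. On the circle the whole law is known \cite{Rem}.

\item For a general compactly supported $\sigma$ with $\cE_d(\sigma)<\infty$ and $\gamma^2<2d$, Garban, Holden, Sep\'ulveda and Sun \cite[Theorem 1.1]{GHSS} proved that the Laplace transform of the mass decays faster than any power.

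\item The logarithm of the mass is a convex function of the field, and such functions have Gaussian lower tails by Ehrhard's inequality \cite{PV}. Liu and Xie \cite{LX} recently used this convexity to show that $\log\E[M^q]/(q(q-1))$ is non-decreasing in $q$, for a GMC mass $M$ of mean one. Their argument does not depend on the base measure. It gives a lognormal bound and the existence of $\lim_{p\to\infty} p^{-2}\log\E[M^{-p}]$, but not the value of this limit.

\item For Lebesgue measure and a field of zero average, the tail is much thinner \cite{LRV}. On the $d$-dimensional torus its logarithm has order $-\eps^{-2d/\gamma^2}$ \cite{BOW}.
\end{itemize}

\subsection{Results}
We work in the setting of \cite{GHSS}. Let $h$ be the zero-boundary Gaussian free field (GFF) in the unit disk $\D$, with covariance $G(x,y)=\log|(1-x\bar y)/(x-y)|$. Let $\sigma\ne0$ be a finite Borel measure on $\D$, let $\gamma>0$, and let $h_\eps$ be a smooth mollification of $h$. We call the chaos \emph{non-degenerate} if the measures $e^{\gamma h_\eps-\frac{\gamma^2}2\E[h_\eps^2]}\sigma$, tested against any function of $C_c(\D)$, converge in $L^1$. The limit is denoted by $\mu=\mu^\sigma_{\gamma h}$, and $\E[\mu]=\sigma$.

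For a measure $\nu$ we write $|\nu|$ for its total mass, $G\nu=\int G(\cdot,y)\nu(dy)$ for its potential, and $I(\nu)=\int G\nu\,d\nu$ for its Green energy. Define
\[
\frac1{\Capa(\sigma)}:=\inf\{I(\tau):\ \tau\text{ a probability measure},\ \tau\ll\sigma\}.
\]
This capacity depends only on the null sets of $\sigma$. It is finite if $\sigma$ has compact support in $\D$, and it equals $1/\log(1/r)$ for Lebesgue measure on $B(0,r)$.

Our main result identifies the lower tail, with no energy or support assumption.

\begin{thm}\label{t.main}
For every non-degenerate chaos we have $\Capa(\sigma)\in(0,\infty]$ and
\[
\lim_{\eps\to0}\frac{\log\P(|\mu|\le\eps)}{(\log\eps)^2}
=\lim_{t\to\infty}\frac{\log\E[e^{-t|\mu|}]}{(\log t)^2}
=-\frac{\Capa(\sigma)}{2\gamma^2},
\]
\[
\lim_{p\to\infty}\frac{\log\E[|\mu|^{-p}]}{p^2}=\frac{\gamma^2}{2\Capa(\sigma)}.
\]
\end{thm}

The proof also applies to the critical Liouville measure (Remark \ref{r.critical}). The convergence can be arbitrarily slow, even when $\sigma$ has a bounded density (Remark \ref{r.slow}). Finer statements therefore need some information on $\sigma$, and we prove two of them.

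The first is uniform in $\sigma$. It uses the weak $d$-energy
\[
\Lambda_d(\sigma):=\sup_{r>0}\,r^{-d}\,(\sigma\otimes\sigma)\{|x-y|\le r\}\ \le\ \cE_d(\sigma).
\]
Unlike $\cE_d(\sigma)$, this is finite when $\sigma$ is \emph{Ahlfors $d$-regular}, that is, when $\sigma(B(x,r))\asymp r^d$ for $r\le1$ and $x$ in the support.

\begin{thm}\label{t.quant}
Let $\gamma^2<2d$. There are $C,c>0$, depending only on $\gamma$ and $d$, such that for every probability measure $\sigma$ on $\D$ with $\Lambda:=\Lambda_d(\sigma)<\infty$, every $p\ge1$ and every $\eps>0$,
\begin{align}
\E[|\mu|^{-p}]&\le e^{\gamma^2I(\sigma)p^2/2}\,(C\Lambda p)^{\gamma^2p/(2d)},\label{e.q1}\\
\P\big(e^{-\gamma(h,\sigma)}|\mu|\le\eps\big)&\le3\exp\big(-c\,\eps^{-2d/\gamma^2}/\Lambda\big).\label{e.q2}
\end{align}
The exponent $2d/\gamma^2$ is optimal. If $\sigma$ is Ahlfors $d$-regular with compact support in $\D$, then the probability in \eqref{e.q2} is at least $\exp(-C_{\sigma,\gamma}\,\eps^{-2d/\gamma^2})$ for small $\eps$.
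\end{thm}

The second statement gives the next term in Theorem \ref{t.main}. Suppose that $\sigma$ has compact support $K\subset\D$, and that it is doubling with lower dimension at least $d$. This means that for some $d'\ge d$ and $C$,
\begin{equation}\label{e.doubling}
C^{-1}\Big(\frac rR\Big)^{d'}\le\frac{\sigma(B(x,r))}{\sigma(B(x,R))}\le C\Big(\frac rR\Big)^{d},\qquad x\in K,\quad 0<r\le R\le1.
\end{equation}
Let $\omega$ be the equilibrium measure of $K$, i.e.\ the probability measure on $K$ that minimises $I$. It is the harmonic measure of $K$ seen from $\partial\D$. Put $W:=I(\omega)$. For $p\ge2$ define, with open balls,
\begin{align*}
\rho_p(x)&:=\sup\{r:\ \omega(B(x,r))\le1/p\},\\
\kappa(p)&:=-\int\log\Big(p\,\sigma\big(B(x,\rho_p(x))\big)\,\rho_p(x)^{\gamma^2/2}\Big)\,\omega(dx).
\end{align*}

\begin{thm}\label{t.second}
Assume \eqref{e.doubling} and $\gamma^2<2d$. Then $\Capa(\sigma)=1/W$ and, as $p,t\to\infty$,
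\begin{align*}
\log\E[|\mu|^{-p}]&=\tfrac12\gamma^2Wp^2+p\,\kappa(p)+O(p),\\
\log\P(|\mu|\le e^{-t})&=-\frac{t^2-2t\,\kappa(t)}{2\gamma^2W}+O(t).
\end{align*}
\end{thm}

For a regular measure on a connected set, $\kappa$ does not depend on the shape of the set, up to a bounded error.

\begin{corollary}\label{c.connected}
Let $\sigma$ be Ahlfors $d$-regular with compact connected support in $\D$, and let $\gamma^2<2d$. Then $\kappa(p)=(d-1+\gamma^2/2)\log p+O(1)$. In particular,
\[
\log\E[|\mu|^{-p}]=\frac{\gamma^2}{2\Capa(\sigma)}\,p^2+\Big(d-1+\frac{\gamma^2}2\Big)\,p\log p+O(p).
\]
\end{corollary}

The $1$ in this formula is the dimension of harmonic measure in Makarov's theorem \cite{Mak}. For $d=1$, the coefficient $\gamma^2/2$ agrees with the factor $\Gamma(1+\gamma^2p/2)$ in the exact formula on the circle \cite{Rem}. We do not identify the term of order $p$, and Theorems \ref{t.quant} and \ref{t.second} do not cover $\gamma^2=2d$.

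All the upper bounds come from one inequality, proved in Section \ref{s.test}. The three theorems are proved in Sections \ref{s.main}, \ref{s.quant} and \ref{s.second}. The constants $C,c>0$ may change from line to line.

\section{Preliminaries}

\subsection{Energy and the Gaussian free field}
For an open set $U\subseteq\D$, let $G_U$ and $I_U$ be its Green function and Green energy. Let $H(U)$ be the closure of $C_c^\infty(U)$ for the norm $\|f\|^2=\frac1{2\pi}\int|\nabla f|^2$, and let $H=H(\D)$. If $I_U(\nu)<\infty$, then $G_U\nu\in H(U)$ and
\begin{equation}\label{e.duality}
\|G_U\nu\|^2=I_U(\nu),\qquad\langle G_U\nu,f\rangle=\int f\,d\nu\quad\text{for continuous }f\in H(U).
\end{equation}
See \cite{FOT,PS} for the classical potential theory that we use.

Let $h$ be a GFF in $U$. Fix an orthonormal basis $(e_i)$ of $H(U)$ with $e_i\in C_c^\infty(U)$. The variables $X_i=\langle h,e_i\rangle$ are independent standard Gaussians which determine $h$. We put $\cF_n:=\sigma(X_i:i>n)$. The Cameron--Martin formula states that for $f\in H(U)$ and $F\ge0$,
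\begin{equation}\label{e.CM}
\E[F(h)]=\E\big[F(h+f)\,e^{-\langle h,f\rangle-\|f\|^2/2}\big].
\end{equation}

If $h$ is a GFF in $\D$, the Markov property gives $h=h^U+\fh$ on $U$. Here $h^U$ is a GFF in $U$, and $\fh$ is an independent harmonic function with covariance $G-G_U$.

\subsection{Three Gaussian inequalities}
The first is the dual form of Talagrand's transport inequality.

\begin{thm}[\cite{Tal,BG}]\label{t.tal}
If $X$ is a standard Gaussian vector in $\R^n$ and $\Phi\ge0$ is continuous, then
\[
-\log\E[e^{-\Phi(X)}]\ge\E\Big[\inf_{\xi\in\R^n}\big\{\Phi(X+\xi)+|\xi|^2/2\big\}\Big].
\]
\end{thm}

The other two are used only for lower bounds.

\begin{thm}[\v Sid\'ak \cite{Sid}, Anderson \cite{And}]
Let $Y$ be a centred Gaussian vector in $\R^n$.
\begin{enumerate}
\item For all $a_i>0$, $\P(|Y_i|\le a_i\text{ for all }i)\ge\prod_i\P(|Y_i|\le a_i)$.
\item For every closed symmetric convex set $\cC$ and every $b\in\R^n$, we have $\P(Y+b\in\cC)\le\P(Y\in\cC)$.
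\end{enumerate}
\end{thm}

\subsection{Shifts and changes of measure}

\begin{definition}
Let $h$ be a GFF in $U$. A finite random measure $\mu=\mu(h)$ on $U$, measurable with respect to $h$, is \textbf{covariant} if for each $f\in C_c^\infty(U)$,
\begin{equation}\label{e.cov}
\mu(h+f)=e^{\gamma f}\mu(h)\quad\text{a.s.}
\end{equation}
\end{definition}

By Fubini's theorem, a covariant measure can be written for each $n$ as
\begin{equation}\label{e.factor}
\mu=\exp\Big(\gamma\sum_{i\le n}X_ie_i\Big)\mu^{(n)},
\end{equation}
where $\mu^{(n)}$ is a finite $\cF_n$-measurable measure. A non-degenerate chaos is covariant. By construction, it satisfies \eqref{e.cov} for every continuous $f\in H$.

Write $G_x=G(x,\cdot)$. For a non-degenerate chaos and measurable $F\ge0$, one has the classical rooted formula (see \cite{Sha})
\begin{equation}\label{e.root}
\E\int F(h,x)\,\mu(dx)=\int\E[F(h+\gamma G_x,x)]\,\sigma(dx).
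\end{equation}
If $\cE_a(\sigma)<\infty$ with $\gamma^2<2a$, then also $\mu(h+\gamma G_x)=e^{\gamma^2G_x}\mu(h)$ a.s., for $\sigma$-a.e.\ $x$ (see \cite[Section 2.4]{GHSS}). In that case, applying \eqref{e.root} twice gives
\begin{multline}\label{e.root2}
\E\iint F(h,x,y)\,\mu(dx)\mu(dy)\\
=\iint e^{\gamma^2G(x,y)}\,\E[F(h+\gamma G_x+\gamma G_y,x,y)]\,\sigma(dx)\sigma(dy).
\end{multline}
The same formulas hold for a GFF in $U$, with $G_U$ in place of $G$.

\section{Random test measures bound the lower tail}\label{s.test}

Suppose that $\mu$ typically dominates a measure $\nu$ of small energy. A shift of the field that makes $|\mu|$ small must then be very negative on average under $\nu$, so it must have a large norm. This idea comes from Talagrand's argument for lower tails of partition functions; see \cite{CH}. We need a version that loses no constant and leaves the choice of $\nu$ free.

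\begin{prop}\label{p.key}
Let $h$ be a GFF in $U$ and let $\mu$ be covariant. Let $\nu=\nu(h)$ be a random measure and $\psi=\psi(h,x)$ a measurable function such that
\[
\nu\le e^\psi\mu,\qquad\E[|\nu|]=1,\qquad\E\int|\psi|\,d\nu<\infty,\qquad\E[I_U(\nu)]<\infty.
\]
Then for all $p,\eps>0$,
\[
\P(|\mu|\le\eps)\le\eps^p\exp\Big(p\,\E\int\psi\,d\nu+\frac{\gamma^2p^2}2\,\E[I_U(\nu)]\Big).
\]
\end{prop}

\begin{proof}
Fix $n$. For $\xi\in\R^n$ put $f_\xi=\sum_{i\le n}\xi_ie_i$. Using $e^y\ge1+y$, we get
\[
\frac p\eps\int e^{\gamma f_\xi}d\mu\ge p\int e^{\gamma f_\xi-\psi-\log\eps}\,d\nu\ge p\int(1-\log\eps-\psi+\gamma f_\xi)\,d\nu.
\]
By \eqref{e.duality}, $|\int f_\xi\,d\nu|\le|\xi|\,I_U(\nu)^{1/2}$. Hence for every $\xi$,
\[
\frac p\eps\int e^{\gamma f_\xi}d\mu+\frac{|\xi|^2}2\ \ge\ R:=p(1-\log\eps)|\nu|-p\int\psi\,d\nu-\frac{\gamma^2p^2}2I_U(\nu).
\]
By \eqref{e.factor}, we may apply Theorem \ref{t.tal} to $(X_1,\dots,X_n)$ and $\Phi=p|\mu|/\eps$, conditionally on $\cF_n$. This gives
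\[
\E[e^{-p|\mu|/\eps}\mid\cF_n]\le e^{-\E[R\mid\cF_n]}.
\]
The variable $R$ is integrable and does not depend on $n$. Letting $n\to\infty$, backward martingale convergence and Kolmogorov's zero-one law give $\E[e^{-p|\mu|/\eps}]\le e^{-\E[R]}$. To conclude, use $\P(|\mu|\le\eps)\le e^p\,\E[e^{-p|\mu|/\eps}]$.
\end{proof}

\section{Proof of the main result}\label{s.main}

We first prove a statement about covariant measures, and then check its hypothesis for a chaos.

\begin{prop}\label{p.general}
Let $h$ be a GFF in $\D$ and let $\mu$ be covariant and not a.s.\ zero. Suppose that there is a random measure $\lambda=\lambda(h)$ such that a.s.
\begin{equation}\label{e.lambda}
\lambda\le\mu,\qquad\mu\ll\lambda,\qquad|\lambda|\le1,\qquad I(\lambda)\le1.
\end{equation}
Put $\bar\lambda=\E[\lambda]$. Then $\Capa(\bar\lambda)>0$ and
\[
\lim_{t\to\infty}t^{-2}\log\P(|\mu|\le e^{-t})=-\frac{\Capa(\bar\lambda)}{2\gamma^2}.
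\]
\end{prop}

\begin{proof}
By convexity $I(\bar\lambda)\le1$, so $w:=1/\Capa(\bar\lambda)$ is finite.

\emph{Upper bound.} Let $\tau=g\bar\lambda$ be a probability measure with $g$ bounded. Define $\nu_n:=\E[g\lambda\mid\cF_n]$, so that $\E[\nu_n]=\tau$. Since $\lambda\le\mu$, formula \eqref{e.factor} gives $\nu_n\le e^{\psi_n}\mu$, where
\[
\psi_n=\log\|g\|_\infty+\sum_{i\le n}\Big(\frac{\gamma^2}2e_i^2-\gamma X_ie_i\Big).
\]
The mass $|\nu_n|$ and the functions $e_i$ are bounded, so $\E\int|\psi_n|\,d\nu_n<\infty$. Proposition \ref{p.key} with $\eps=e^{-t}$ and $p=t/(\gamma^2\E[I(\nu_n)])$ yields
\[
\limsup_{t\to\infty}t^{-2}\log\P(|\mu|\le e^{-t})\le-\frac1{2\gamma^2\,\E[I(\nu_n)]}.
\]
Now $(G\nu_n)_n$ is a bounded backward martingale in the Hilbert space $H$, and $\bigcap_n\cF_n$ is trivial. It therefore converges to $G\tau$ in $L^2$, so $\E[I(\nu_n)]\to I(\tau)$. Since $G\ge0$, truncating the density shows that bounded $g$ suffice in the infimum defining $w$. This proves the upper bound.

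\emph{Lower bound.} We may assume $w>0$. As in entropic repulsion \cite{BDG}, we push the field down along an equilibrium potential.

Consider the closure in $H$ of the convex set of potentials $G\tau$, where $\tau\ll\bar\lambda$ is a probability measure of finite energy. Let $v$ be its element of least norm. Then $v\ge0$, $\|v\|^2=w$, and $\langle v,G\tau\rangle\ge w$ for every such $\tau$.

Choose non-negative $f_j\in C_c^\infty(\D)$ with $f_j\to v/w$ in $H$ and $\sum_j\|f_{j+1}-f_j\|<\infty$. By \eqref{e.duality}, $\int|f_{j+1}-f_j|\,d\bar\lambda\le\|f_{j+1}-f_j\|$. So $f_j$ converges, $\bar\lambda$-a.e.\ and in $L^1(\bar\lambda)$, to some $f_\infty$. For $\tau=\bar\lambda|_A/\bar\lambda(A)$, with $A$ any set of positive measure, we get
\[
\int f_\infty\,d\tau=\langle v,G\tau\rangle/w\ge1.
\]
Thus $\lim_jf_j\ge1$ holds $\bar\lambda$-a.e., and therefore a.s.\ it holds $\mu$-a.e.

Choose $R\ge1$ with $\P(|\mu|<R)\ge3/4$, and fix $s>0$. By dominated convergence, for large $j$ the event $\{\int e^{-\gamma sf_j}d\mu\le Re^{-\gamma s}\}$ has probability at least $2/3$. Its intersection with $\{\langle h,f_j\rangle\ge0\}$ has probability at least $1/6$. Applying \eqref{e.CM} with $f=-sf_j$ and letting $j\to\infty$, we obtain
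\[
\P(|\mu|\le Re^{-\gamma s})\ge\tfrac16\,e^{-s^2/(2w)}.
\]
It remains to take $s=(t+\log R)/\gamma$.
\end{proof}

The next lemma is what removes the energy assumption.

\begin{lemma}\label{l.potential}
If the chaos is non-degenerate, then a.s.\ $G\mu(x)<\infty$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $\P_x$ be the law of $h+\gamma G_x$. Let $\mathcal D\subset C_c^\infty(\D)$ be countable and dense for the norm $\|\cdot\|+\|\cdot\|_\infty$. By \eqref{e.root}, a $\P$-null event is $\P_x$-null for $\sigma$-a.e.\ $x$. So for $\sigma$-a.e.\ $x$, it holds $\P_x$-a.s.\ that $|\mu|<\infty$ and that \eqref{e.cov} is satisfied for all $f\in\mathcal D$. Fix such an $x$.

The translate of $\P_x$ by $f\in\mathcal D$ has a density with respect to $\P_x$ whose second moment is $e^{\|f\|^2}$. By Cauchy--Schwarz,
\[
\P_x\Big(\int e^{\gamma f}d\mu>R\Big)\le e^{\|f\|^2/2}\,\P_x(|\mu|>R)^{1/2}.
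\]
The function $\log(1+G_x)$ belongs to $H$, with squared norm $\int_0^\infty(1+t)^{-2}dt=1$. By truncation and mollification, there is a sequence $f_j\in\mathcal D$, bounded in $H$, such that $\gamma f_j\to\log(1+G_x)$ at every point of $\D$. At $x$ the limit is $+\infty$. Fatou's lemma now gives
\[
\P_x\Big(\int(1+G_x)\,d\mu>R\Big)\le C\,\P_x(|\mu|>R)^{1/2}.
\]
Letting $R\to\infty$ shows that $G\mu(x)<\infty$ holds $\P_x$-a.s. We conclude by \eqref{e.root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\lambda:=(1+|\mu|)^{-1}(1+G\mu)^{-1}\mu$. It is equivalent to $\mu$ by Lemma \ref{l.potential}, and $I(\lambda)\le\int G\mu\,d\lambda\le1$. So \eqref{e.lambda} holds, and $\E[\lambda]$ has the same null sets as $\E[\mu]=\sigma$. Proposition \ref{p.general} gives the first limit.

The second limit follows from
\[
e^{-1}\P(|\mu|\le1/t)\le\E[e^{-t|\mu|}]\le\P\big(|\mu|\le(\log t)^3/t\big)+e^{-(\log t)^3}.
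\]
The third follows from Laplace's method applied to $\E[|\mu|^{-p}]=p\int_\R e^{pt}\,\P(|\mu|\le e^{-t})\,dt$.
\end{proof}

\begin{remark}\label{r.critical}
Let $\mu$ be the critical Liouville measure ($\gamma=2$), restricted to a compact set $A\subset\D$ of positive area. It is covariant, and it vanishes a.s.\ on a fixed Borel subset of $A$ exactly when that set has zero area \cite{DRSV,Pow}. It a.s.\ charges no polar set. This is proved in \cite{RV} for the massive free field, whose law is locally equivalent to that of $h$.

A finite measure that charges no polar set is an increasing limit of measures of finite energy \cite[Theorem 2.2.4]{FOT}. A weighted sum of these satisfies \eqref{e.lambda}, and the measurable selection theorem lets us choose it measurably in $h$. So the three limits of Theorem \ref{t.main} hold with $\gamma=2$ and $\sigma=\Leb|_A$.
\end{remark}

\begin{remark}\label{r.slow}
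There is no general rate in Theorem \ref{t.main}. Let $\gamma<2$ and let $\theta(t)\downarrow0$. Take $\sigma=\sum_kc_k\Leb|_{B(0,r_k)}$, with $r_k$ strictly increasing to $1/2$ and $c_k>0$ summable. Each partial sum has capacity strictly less than $\Capa(\sigma)=1/\log2$. So, given $c_1,\dots,c_k$, there is $t_k\ge k$ such that the chaos of the $k$-th partial sum has mass at most $e^{-t_k}/2$ with probability at least $2P_k$, where
\[
P_k=\exp\Big(-\Big(\frac{\Capa(\sigma)}{2\gamma^2}-\theta(t_k)\Big)t_k^2\Big).
\]
If the later $c_j$ are chosen small enough, Markov's inequality gives $\P(|\mu|\le e^{-t_k})\ge P_k$ for all $k$.
\end{remark}

\section{The weak energy controls the negative moments}\label{s.quant}

We now build an explicit test measure from the fine scales of the field. Conditioning on the coarse scales, so that they enter only through their average, is an idea from \cite{LRV}. The truncation in Step 1 below is the one of \cite{Ber}.

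\begin{prop}\label{p.local}
Let $\gamma^2<2a$ and $\cE_a(\sigma)<\infty$. Let $U$ be the union of finitely many disjoint convex open sets $V_j\subseteq\D$, and put $\delta(x)=\dist(x,\partial U)$. Let $\tau=g\sigma$ be a probability measure carried by $U$, where $g$ takes finitely many values. Set
\[
J:=\int\Big(\log g(x)+\frac{\gamma^2}2\log\frac{1-|x|^2}{\delta(x)}\Big)\tau(dx),\qquad S:=\sum_j\diam(V_j)^a\,\cE_a(\tau|_{V_j}),
\]
and suppose that $J<\infty$. Then there is $C=C(\gamma,a)$ such that for all $p\ge1$,
\begin{align}
\log\E[|\mu|^{-p}]&\le\tfrac12\gamma^2p^2I(\tau)+pJ+C(p+p^2S),\label{e.l1}\\
\log\E\big[(e^{-\gamma(h,\tau)}|\mu|)^{-p}\big]&\le pJ+C(p+p^2S).\label{e.l2}
\end{align}
\end{prop}

\begin{proof}
Write $h=h^U+\fh$ on $U$, and let $v(x)=\Var\fh(x)$. Comparing $U$ with $B(x,\delta(x))$ gives $v(x)\le\log((1-|x|^2)/\delta(x))$. If $\mu^U$ is the chaos of $h^U$ with base measure $\sigma|_U$, then
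\[
\mu|_U=e^{\gamma\fh-\gamma^2v/2}\mu^U.
\]

\emph{Step 1: the test measure.} For $x\in U$ put $r_x=\delta(x)/2$ and $\ell(x,y)=\log_+(r_x/|x-y|)$. The set $V_j$ containing $x$ lies in a half-plane whose boundary is at distance $\delta(x)$ from $x$. Therefore
\begin{equation}\label{e.GU}
G_U(x,y)\le\log\Big(1+\frac{2\delta(x)}{|x-y|}\Big)\le\ell(x,y)+\log5,
\end{equation}
and $G_U(x,y)=0$ for $y\notin V_j$.

Let $B^x_k$ be the average of $h^U$ on $\partial B(x,r_xe^{-k})$ minus its average on $\partial B(x,r_x)$. Then $(B^x_k)_{k\ge0}$ is a standard Gaussian random walk. Adding $\gamma G_U(y,\cdot)$ to $h^U$ adds $\gamma\min(k,\ell(x,y))$ to $B_k^x$.

Fix $\eta\in(0,\gamma)$ so small that $\gamma^2-(\gamma-\eta)^2/2<a$. Define
\[
\Gamma:=\{x\in U:\ B^x_k\le(\gamma+\eta)k\text{ for all }k\ge0\},\qquad\nu:=q^{-1}\1_\Gamma\,g\,\mu^U,
\]
where $q:=\P(B^x_k\le\eta k\text{ for all }k\ge0)>0$ depends only on $\eta$. By \eqref{e.root}, $\E[\nu]=\tau$.

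\emph{Step 2: its energy.} We apply \eqref{e.root2}, keeping only the constraint at $x$ for $k=\lfloor\ell(x,y)\rfloor$. After the two shifts, this constraint has probability
\[
\P\big(B^x_k\le(\eta-\gamma)k\big)\le e^{-(\gamma-\eta)^2k/2}.
\]
Together with \eqref{e.GU}, this gives
\[
\E[I_U(\nu)]\le C\sum_j\iint_{V_j^2}(1+\ell)\,e^{(\gamma^2-(\gamma-\eta)^2/2)\ell}\,d\tau\,d\tau\le C\sum_j\iint_{V_j^2}e^{a\ell}\,d\tau\,d\tau\le CS.
\]
In the same way, $I_U(\tau)\le CS$.

\emph{Step 3: conclusion.} Given $\fh$, the measure $\mu|_U$ is covariant for $h^U$. Moreover $\nu\le e^\psi\mu|_U$, where $\psi=\log(g/q)-\gamma\fh+\gamma^2v/2$ on $\{g>0\}$ and $\psi=0$ elsewhere. Since $J<\infty$, we have $\psi\in L^1(\tau)$ a.s. As $\nu$ is independent of $\fh$,
\[
\E\Big[\int\psi\,d\nu\Bigm|\fh\Big]=\int\psi\,d\tau\le J+C-\gamma(\fh,\tau).
\]
Put $Z=e^{-\gamma(\fh,\tau)}|\mu|$. Proposition \ref{p.key}, applied conditionally on $\fh$ with exponent $2p$, gives
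\[
\P(Z\le\eps\mid\fh)\le(b\eps)^{2p}\quad\text{for all }\eps>0,\qquad\text{where }b=e^{J+C+CpS}.
\]
Hence $\E[Z^{-p}\mid\fh]\le\int_0^\infty\min(1,b^{2p}s^{-2})\,ds=2b^p$.

The Gaussian variable $(\fh,\tau)$ has variance at most $I(\tau)$, which proves \eqref{e.l1}. For \eqref{e.l2}, Cauchy--Schwarz gives
\[
\E\big[e^{p\gamma(h^U,\tau)}Z^{-p}\big]\le e^{\gamma^2p^2I_U(\tau)}\,\E[Z^{-2p}]^{1/2},
\]
and we use the previous bound with $2p$ in place of $p$.
\end{proof}

\begin{proof}[Proof of \eqref{e.q1} and \eqref{e.q2}]
Fix $a\in(\gamma^2/2,d)$. Summing over dyadic distances gives
\[
\iint_{|x-y|\le R}\Big(\frac R{|x-y|}\Big)^a\sigma(dx)\sigma(dy)\le C\Lambda R^d\qquad(R>0).
\]
In particular $\cE_a(\sigma)<\infty$.

Let $r=(\Lambda p)^{-1/d}$. Since $\Lambda\ge2^{-d}$, we have $r\le2$. Averaging over translations, we find a square grid $L$ of mesh $r$ such that
\[
\int\log\frac1{\dist(x,L)}\,\sigma(dx)\le\log\frac1r+C.
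\]
In particular $\sigma(L)=0$. Apply Proposition \ref{p.local} with $\tau=\sigma$, taking for $V_j$ the open squares of the grid intersected with $\D$. Then $S\le C\Lambda r^d=C/p$. Also $(1-|x|^2)/\delta(x)\le2/\dist(x,L)$, so $J\le\frac{\gamma^2}{2d}\log(\Lambda p)+C$.

Now \eqref{e.l1} is \eqref{e.q1}. By \eqref{e.l2} and Markov's inequality, the probability in \eqref{e.q2} is at most $(C\Lambda p\,\eps^{2d/\gamma^2})^{\gamma^2p/(2d)}$ for every $p\ge1$. Take $p=\eps^{-2d/\gamma^2}/(eC\Lambda)$. If $p\ge1$, we obtain the bound $e^{-\gamma^2p/(2d)}$. If $p<1$, the bound $3e^{-\gamma^2p/(2d)}$ is trivial.
\end{proof}

The optimality statement of Theorem \ref{t.quant} is proved after Lemma \ref{l.pin}.

\section{Harmonic measure gives the second term}\label{s.second}

In this section $\sigma$ has compact support $K\subset\D$, and $r_0:=\dist(K,\partial\D)/10$. Constants may depend on $\sigma$ and $\gamma$.

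\subsection{Pinning the field}
If the field is held bounded down to scale $\rho(x)$ near $x$, the chaos loses a factor $\rho(x)^{\gamma^2/2}$ there. The next lemma bounds the cost of doing so. Its chaining step follows Talagrand's small ball estimate; see \cite{Led}.

\begin{lemma}\label{l.pin}
Suppose that the chaos is non-degenerate. Let $\rho:\D\to(0,3]$ be $1$-Lipschitz with $N:=\int_\D\rho^{-2}dx<\infty$. Let $\zeta$ be a centred Gaussian variable that is linear in $h$, and let $F$ be a positive continuous function on $K$. Then, with $C$ independent of $\rho$, $\zeta$ and $F$,
\[
\P\Big(\zeta\le0,\ \int F\,d\mu\le C\int F\rho^{\gamma^2/2}d\sigma\Big)\ge e^{-CN}.
\]
\end{lemma}

\begin{proof}
We construct an event $A$, invariant under $h\mapsto-h$, such that
\begin{equation}\label{e.A}
\P(A)\ge e^{-CN},\qquad\E[\mu(dx)\mid A]\le C\rho(x)^{\gamma^2/2}\sigma(dx).
\end{equation}
Given $A$, the event $\{\zeta\le0\}$ has probability at least $1/2$ by symmetry. By Markov's inequality, the second event in the lemma has conditional probability at least $3/4$. Since $N\ge\pi/9$, the lemma follows from \eqref{e.A}.

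\emph{A tree of squares.} Fix a dyadic length $\ell_0\le r_0$ and put $c_0=\ell_0/6$. Let $\cT$ be the set of dyadic squares $Q$ that meet $K$ and whose side satisfies $c_0\inf_Q\rho\le\ell(Q)\le\ell_0$. If $y\in Q\in\cT$, then $\rho(y)\le C\ell(Q)$. Thus
\[
n:=\#\cT=\int_\D\sum_{Q\in\cT,\,Q\ni y}\ell(Q)^{-2}\,dy\le CN.
\]
Make $\cT$ a tree by joining the squares of side $\ell_0$ to an extra root $o$, and every other square to its parent. Let $Y_Q$ be the average of $h$ on the circle of radius $\ell(Q)$ around the centre of $Q$, and put $Y_o=0$. The increments of $Y$ along edges have bounded variance.

\emph{The event.} For $j\ge0$, let $T_j\ni o$ be a maximal set of vertices at mutual graph distance at least $2^j$. Then $T_0$ is the whole tree, and $\#(T_j\setminus\{o\})\le2n2^{-j}$ because the tree is connected. For $Q\in T_j\setminus\{o\}$, choose $\pi_jQ\in T_{j+1}$ at distance less than $2^{j+1}$ from $Q$. Let
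\[
A:=\big\{|Y_Q-Y_{\pi_jQ}|\le2^{-j}\text{ for all }j\ge0\text{ and }Q\in T_j\setminus\{o\}\big\}.
\]
An increment of level $j$ has standard deviation at most $C2^j$, so its constraint has probability at least $c4^{-j}$. By \v Sid\'ak's inequality,
\[
\log\P(A)\ge-Cn\sum_j(1+j)2^{-j}\ge-CN.
\]
Moreover $A=\{Y\in\cC\}$ for a closed symmetric convex set $\cC$. On $\cC$ every coordinate is at most $2$ in absolute value.

\emph{The conditional mean.} Let $m_Q(x)$ be the average of $G_x$ on the circle defining $Y_Q$. By \eqref{e.root},
\[
\E[\1_A\,\mu(dx)]=\P(Y+\gamma m(x)\in\cC)\,\sigma(dx).
\]
Fix $x\in K$, and let $Q\in\cT$ contain $x$ and have side in $[c_0\rho(x),2c_0\rho(x))$. Both $m_Q(x)$ and $\Var Y_Q$ equal $\log(1/\rho(x))+O(1)$. So the vector $b=\gamma m(x)-\gamma\Cov(Y,Y_Q)$ satisfies $|b_Q|\le C$. By the Cameron--Martin formula,
\[
\P(Y+\gamma m(x)\in\cC)=\E\big[e^{\gamma Y_Q-\frac{\gamma^2}2\Var Y_Q}\1_{\{Y+b\in\cC\}}\big]\le C\rho(x)^{\gamma^2/2}\,\P(Y+b\in\cC).
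\]
Anderson's inequality bounds the last probability by $\P(A)$, which proves \eqref{e.A}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.quant}]
If $\sigma$ is Ahlfors $d$-regular, the $t$-neighbourhood of $K$ has area $O(t^{2-d})$ for $t\le2$. So for $r\le1$, the function $\rho=r+\dist(\cdot,K)$ has $N\le Cr^{-d}$. Lemma \ref{l.pin} with $F=1$ and $\zeta=-(h,\sigma)$ gives
\[
\P\big(e^{-\gamma(h,\sigma)}|\mu|\le Cr^{\gamma^2/2}\big)\ge e^{-Cr^{-d}}.\qedhere
\]
\end{proof}

\subsection{Estimates on the equilibrium measure}
From now on we assume \eqref{e.doubling}. It extends to any bounded range of radii. It also implies that for $x\in K$ and $r\le1$, the probability measure $\sigma_{x,r}:=\sigma|_{B(x,r)}/\sigma(B(x,r))$ satisfies
\begin{equation}\label{e.frostman}
\sigma_{x,r}(B(y,t))\le C(t/r)^d\qquad\text{for all $y$ and $t$}.
\end{equation}

Let $u:=W-G\omega$. This function is subharmonic in $\D$, with $\Delta u=2\pi\omega$. Also, $u(z)/W$ is the probability that Brownian motion started at $z$ leaves $\D$ before hitting $K$. The first lemma is a standard consequence of the thickness of $K$.

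\begin{lemma}\label{l.decay}
The function $u$ is continuous and vanishes on $K$. There is $\beta>0$ such that for all $x\in K$,
\begin{align}
\omega(B(x,r))&\le C(r/R)^\beta\,\omega(B(x,R)),&&0<r\le R\le2,\label{e.decay}\\
\sup_{\overline B(x,r)}u&\le C\,\omega(B(x,2r)),&&0<r\le r_0.\label{e.sup}
\end{align}
\end{lemma}

\begin{proof}
Let $r\le2r_0$. By \eqref{e.frostman}, the Green potential of $\sigma_{x,r}$ in $B(x,2r)$ is at most $C$ everywhere. It is at least $c$ on $\overline B(x,r)$. Hence Brownian motion started in $\overline B(x,r)$ hits $K$ before leaving $B(x,2r)$ with probability at least $c/C$.

So $M(r):=\sup_{\overline B(x,r)}u$ satisfies $M(r)\le\theta M(2r)$ for a constant $\theta<1$. This proves the first assertion, since $u$ is harmonic off $K$.

By Jensen's formula, the mean of $u$ on $\partial B(x,r)$ is
\[
m(r)=\int_0^r\omega(B(x,t))\,\frac{dt}t.
\]
By subharmonicity, $m(r)\le M(r)\le3m(2r)$. Thus there is $\beta>0$ with $m(r)\le C(r/R)^\beta m(R)$ for $r\le R\le2r_0$. For a large constant $L$, it follows that
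\[
m(R)\le2\big(m(R)-m(R/L)\big)\le2(\log L)\,\omega(B(x,R)).
\]
This gives \eqref{e.sup}. Combined with $\omega(B(x,r))\log2\le m(2r)$, it gives \eqref{e.decay} for $R\le2r_0$. Larger values of $R$ follow by monotonicity.
\end{proof}

The function $\rho_p$ is $1$-Lipschitz and satisfies $\rho_p\ge\dist(\cdot,K)$. By \eqref{e.decay}, we have $cp^{-1/\beta}\le\rho_p\le2$ on $\D$ and $c\rho_p\le\rho_{2p}\le\rho_p$ on $K$. With \eqref{e.doubling}, this gives
\begin{equation}\label{e.kappa}
\kappa(p)=O(\log p),\qquad\kappa(p')=\kappa(p)+O(1)\quad\text{for }p\le p'\le2p.
\end{equation}

The next lemma shows that pinning the field at scale $\rho_p$ costs only $e^{-O(p)}$. Some care is needed because $\omega$ need not be doubling.

\begin{lemma}\label{l.count}
For $p\ge2$, we have $\int_\D\rho_p^{-2}\,dx\le Cp$.
\end{lemma}

\begin{proof}
Call a dyadic square $Q$ \emph{heavy} if $\omega(Q)>1/(9p)$, and let $n_k$ be the number of heavy squares of side $2^{-k}$. If $\rho_p(x)<2^{-k}$, then $x$ lies in such a square or in one of its eight neighbours. Hence the integral is at most $C+C\sum_{k\ge0}n_k$.

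Fix $k$. Index the squares of side $2^{-k}$ by $\mathbb Z^2$, and write $|Q-Q'|$ for the sup-distance between indices. For a heavy $Q$, let $Q^*$ maximise $\omega(Q')(1+|Q-Q'|)^{-6}$ over all $Q'$. This choice has two consequences.

First, $\omega(Q^*)\ge(1+|Q-Q^*|)^6/(9p)$. So $Q^*$ is heavy, and at most $C(p\,\omega(Q^*))^{1/3}$ heavy squares are sent to a given $Q^*$.

Second, $\omega(Q')\le3^6\omega(Q^*)$ whenever $|Q'-Q^*|\le2$. So for $y\in Q^*$, the quantity $a_k(y):=p\,\omega(B(y,2^{1-k}))$ lies between $p\,\omega(Q^*)$ and $Cp\,\omega(Q^*)$.

Summing over the distinct squares $Q^*$, we find
\[
n_k\le C\sum_{Q^*}(p\,\omega(Q^*))^{1/3}\le Cp\int a_k(y)^{-2/3}\,\1_{\{a_k(y)>1/9\}}\,\omega(dy).
\]
For $y\in K$, let $k_0$ be the last index with $a_{k_0}(y)>1/9$. By \eqref{e.decay}, $a_k(y)\ge c\,2^{\beta(k_0-k)}$ for $k\le k_0$. The sum of the integrands over $k$ is therefore bounded by a constant.
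\end{proof}

\subsection{Proof of Theorem \ref{t.second}}
Write $\rho=\rho_p$ and $c_1=r_0/10$. By Vitali's lemma, there are finitely many disjoint balls $B_j=B(x_j,r_j)$, with $x_j\in K$ and $r_j=c_1\rho(x_j)$, such that the balls $5B_j$ cover $K$.

On $10B_j\subset\D$, the ratio $\rho/\rho(x_j)$ lies in $[0.9,1.1]$. It follows that the balls $10B_j$ have bounded overlap. By Lemma \ref{l.count}, there are at most $Cp$ of them. Fix a Borel partition of $K$ into sets $K_j\subset5B_j$.

\emph{Upper bound.} Put $\omega_j=\omega|_{K_j}$ and $m_j=|\omega_j|$, so that $m_j\le1/p$. Define
\[
\tau_j:=m_j\,\sigma_{x_j,r_j/2},\qquad\tau:=\sum_j\tau_j.
\]
We apply Proposition \ref{p.local} with $V_j=B_j$ and some $a\in(\gamma^2/2,d)$. By \eqref{e.frostman}, $S\le C\sum_jm_j^2\le C/p$. By $m_j\le1/p$ and \eqref{e.doubling},
\[
J\le\sum_jm_j\log\frac{C}{p\,\sigma(\frac12B_j)\,r_j^{\gamma^2/2}}\le\kappa(p)+C.
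\]

It remains to bound $I(\tau)$. Since $G\omega=W$ on $K$, we have $I(\tau)=W+\|G\tau-G\omega\|^2$. Let $I_j$ be the Green energy in $10B_j$, whose kernel is at most $\log(20r_j/|x-y|)$. By \eqref{e.frostman}, $I_j(\tau_j)\le Cm_j^2\le Cm_j/p$. By \eqref{e.decay}, and since $20r_j\le\rho$ on $K_j$,
\[
I_j(\omega_j)\le m_j\sup_{x\in K_j}\int_0^{20r_j}\omega(B(x,t))\,\frac{dt}t\le\frac{Cm_j}p.
\]

Let $f\in C_c^\infty(\D)$. Subtract from $f$ its mean on $10B_j$, and multiply by a standard cutoff which equals $1$ on $5B_j$ and is supported in $10B_j$. This does not change its integral against $\tau_j-\omega_j$. The Poincar\'e inequality and \eqref{e.duality} then give
\[
\Big|\int f\,d(\tau_j-\omega_j)\Big|\le C\Big(\frac{m_j}p\int_{10B_j}|\nabla f|^2\Big)^{1/2}.
\]
Summing over $j$, by Cauchy--Schwarz and bounded overlap, we get $\|G\tau-G\omega\|^2\le C/p$.

So $I(\tau)\le W+C/p$. As $\tau\ll\sigma$ and $p$ is arbitrary, this shows $\Capa(\sigma)=1/W$. By \eqref{e.l1},
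\begin{equation}\label{e.upper}
\log\E[|\mu|^{-p}]\le\tfrac12\gamma^2Wp^2+p\,\kappa(p)+Cp.
\end{equation}

\emph{Lower bound.} We pin the field at scale $\rho$, and shift it so that all the sets $K_j$ obey the same bound on their mass. For $x\in\D$ let
\[
s(x):=\int\Big(4-\frac{|x-y|}{\rho(x)}\Big)_+\sigma(dy).
\]
Let $x'$ be a point of $K$ nearest to $x$, so that $|x-x'|\le\rho(x)$. By \eqref{e.doubling}, $s(x)\asymp\sigma(B(x',\rho(x)))\asymp\sigma(B(x,5\rho(x)))$. Hence $s$ is Lipschitz, and $|\nabla s|\le Cs/\rho$ a.e. The function $\Psi:=-\log(p\,s\,\rho^{\gamma^2/2})$ therefore satisfies
\[
|\nabla\Psi|\le C/\rho,\qquad|\Psi|\le C\log p,\qquad\int\Psi\,d\omega=\kappa(p)+O(1).
\]

Fix $\chi\in C_c^\infty(\D)$ equal to $1$ near $K$, and set
\[
f:=\gamma^{-1}\chi\Psi-\gamma p\,G\omega.
\]
This is a continuous element of $H$. By Lemma \ref{l.count}, $\|\chi\Psi\|^2\le Cp$. So by \eqref{e.duality},
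\[
\tfrac12\|f\|^2=\tfrac12\gamma^2Wp^2-p\,\kappa(p)+O(p).
\]
On $K_j$ we have $s\ge\sigma(K_j)$, and there are at most $Cp$ indices $j$. Thus
\[
\int e^{\gamma f}\rho^{\gamma^2/2}\,d\sigma=\frac{e^{-\gamma^2Wp}}p\int\frac{d\sigma}s\le Ce^{-\gamma^2Wp}.
\]
Apply Lemma \ref{l.pin} with $F=e^{\gamma f}$ and $\zeta=\langle h,f\rangle$, and then use \eqref{e.cov} and \eqref{e.CM}. For some constant $C_1$, this gives
\begin{equation}\label{e.lower}
\log\P\big(|\mu|\le e^{C_1-\gamma^2Wp}\big)\ge-\tfrac12\gamma^2Wp^2+p\,\kappa(p)-Cp.
\end{equation}

To finish, let $t=\gamma^2Wp-C_1$. Markov's inequality states that $\P(|\mu|\le e^{-t})\le e^{-pt}\,\E[|\mu|^{-p}]$. It shows that \eqref{e.upper} and \eqref{e.lower} are both equalities up to $O(p)$. By \eqref{e.kappa}, these are the two formulas of the theorem. \qed

\subsection{Proof of Corollary \ref{c.connected}}
By Ahlfors regularity,
\[
\kappa(p)=-\Big(d+\frac{\gamma^2}2\Big)\int\log\rho_p\,d\omega-\log p+O(1).
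\]
So we must show that $\int\log\rho_p\,d\omega=-\log p+O(1)$ for large $p$.

Let $\Omega$ be the component of $\D\setminus K$ adjacent to $\partial\D$. It is doubly connected, and $u=0$ on $\D\setminus\Omega$. Since $u$ has flux $2\pi$, there is a conformal map $\varphi$ from $\{1<|z|<e^W\}$ onto $\Omega$ with $u(\varphi(z))=\log|z|$.

Put $t=1/p$, and let $\omega_t$ be the image under $\varphi$ of the uniform probability measure on $\{|z|=e^t\}$. Then $G\omega_t=W-\max(u,t)$, so
\[
\|G\omega-G\omega_t\|^2=\|(t-u)_+\|^2=t.
\]
With $\chi$ as above, Lemma \ref{l.count} gives $\|\chi\log\rho_p\|^2\le Cp$. For large $p$ we have $\chi=1$ on the level line $\{u=t\}$. By \eqref{e.duality},
\[
\int\log\rho_p\,d\omega=\int\log\rho_p\,d\omega_t+O(1).
\]

Let $y=\varphi(z)$ with $|z|=e^t$. Let $x\in K$ be nearest to $y$, and put $r=|x-y|$, which is uniformly small for large $p$. By \eqref{e.sup} and \eqref{e.decay}, for a large constant $L$,
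\[
1/p=u(y)\le C\,\omega(B(x,2r))\le\tfrac12\,\omega(B(x,Lr)).
\]
Hence $r\le\rho_p(y)\le(L+1)r$. By Koebe's theorem, $r\asymp(|z|-1)|\varphi'(z)|\asymp|\varphi'(z)|/p$. Therefore
\[
\int\log\rho_p\,d\omega_t=-\log p+\frac1{2\pi}\int_0^{2\pi}\log|\varphi'(e^{t+i\vartheta})|\,d\vartheta+O(1).
\]
The function $\log|\varphi'|$ is harmonic in the annulus. Its circular mean is thus an affine function of $t$, and it stays bounded as $t\to0$. \qed

\end{document}
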